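# A solvable Waddington cascade for prototype learning in generalized Hopfield networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a generalized Hopfield classifier with a steep nonlinearity is trained, its memories travel together and then separate in a reproducible sequence, much as differentiating cells do. This has been observed in simulations and analysed for two samples, or for three in a simplified model. We derive the whole sequence, for any fixed number of samples and memories, with trained labels and without symmetry in the data. The result holds in the limit of large power $n$, for nearly binary samples whose overlaps obey a strict triangle inequality, at rescaled temperature close to one. From almost every small perturbation of a common initial state, the memories follow one explicit polygonal path. At each corner, exactly one memory splits off and becomes the prototype of a sample. The cost converges to a staircase with explicit jump times. The order of learning is a greedy nearest-neighbour tour, and when that tour is unambiguous, raising the temperature removes samples in the reverse order.

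---

Waddington pictured development as motion along valleys that branch [1]. The picture makes two dynamical claims: nearby states follow the same route, and decisions come in a reliable order. Neural networks offer a setting in which both claims can be examined from known equations of motion.

Krotov and Hopfield turned associative memory [2] into a classifier whose hidden units are pictures, called memories [3]. The overlap of each memory with the input is divided by a temperature, raised to a power $n$, and weighted by trainable labels. Boukacem et al. [4] found numerically that, at large $n$, training resembles Waddington's picture. Memories move together and split successively, digits are learned in a reproducible order, and heating the network removes digits in roughly the opposite order. Their analytical treatment covers one split, with two samples and two memories.

Later work has explained parts of this behaviour. For a Boltzmann machine version of the classifier, Thériault and Tantari [5] showed that stationary points of narrow networks become saddles of wider ones, in the spirit of [6]. This does not determine which saddles training visits. Boukacem, Mani and François [7] replaced the classifier by a label-free model in which occupied patterns lose their attraction. They computed two successive splits approximately, for three patterns forming an isosceles triangle. Cascades of equilibria under a change of temperature are known for clustering [8] and for Hopfield retrieval [9]. Stepwise learning has been derived for linear networks [10, 11] and for ReLU networks on orthogonal data [12], and splitting has been analysed for two ReLU neurons [13]. To our knowledge, no complete cascade has been derived for the Hopfield classifier.

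Here we obtain such a cascade by taking $n$ large. We prove canalization, identify every split, and give the order and times of learning. Statements come first, and proofs are in the Appendix.

## Results

### A polygonal path built from the training set

There are $P\ge2$ samples $\sigma_i\in[-1,1]^N$ and $D\ge10$ output units, some of which may be unused. The target $y_i\in\{\pm1\}^D$ has a single entry $+1$, and samples may share a category. The network has $K$ memories $M^\mu\in[-1,1]^N$, with labels $L^\mu=(l^\mu_d)\in[-1,1]^D$.

Brackets denote the dot product divided by $N$, so that $T$ is the rescaled temperature $T_r$ of [4]. Put $u_i^\mu=\langle M^\mu|\sigma_i\rangle$ and $Q_{ij}=\langle\sigma_i|\sigma_j\rangle$. The cost is $C=\sum_iC_i$, where

$$C_i=\sum_d(\tanh h_{id}-y_{id})^{2m},\qquad h_{id}=\sum_\mu l_d^\mu\,(u_i^\mu/T)_+^n. \tag{1}$$

Let $v^\mu$ and $\gamma^\mu$ be the negative gradients with respect to $M^\mu$ and $L^\mu$, each divided by its largest absolute entry (and zero if the gradient vanishes). We define one epoch by

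$$M^\mu\leftarrow\frac{M^\mu+\eta v^\mu}{\max(1,\|M^\mu+\eta v^\mu\|_\infty)},\qquad L^\mu\leftarrow \operatorname{clip}_{[-1,1]}(L^\mu+\eta\gamma^\mu). \tag{2}$$

The normalized step comes from [3], and is applied here separately to memories and labels, without momentum. Memories are renormalized at each epoch, as in [4]. Time is $\eta$ times the number of epochs. A *trajectory* is any locally uniform limit as $\eta\to0$; such limits exist by the Arzelà–Ascoli theorem.

We make three assumptions, involving a number $\delta>0$.

**A1.** One background pixel equals $-1$ in every sample. The samples are linearly independent on the other pixels.

**A2.** We have $1-\delta\le T\le1$ and, for distinct $i,j,k$,

$$Q_{ii}\ge1-\delta,\qquad 5\delta\le Q_{ij}\le1-10\delta,\qquad Q_{ik}Q_{kj}+5\delta\le Q_{ij}. \tag{3}$$

**A3.** Initially $M^\mu=\bar M_0+\epsilon\xi^\mu$. The background pixel is $-1$ in $\bar M_0$ and $0$ in $\xi^\mu$, and the other pixels of $\bar M_0$ lie in $(-1,1)$. The largest overlap of $\bar M_0$ with a sample, which we number $\sigma_1$, lies in $(0,1-9\delta]$. The initial labels satisfy $L^\mu\cdot y_1>0$, as they do when all equal $-1$.

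The last inequality in (3) is a strict triangle inequality for $-\log Q_{ij}$. Binary samples with positive overlaps that obey the strict inequality satisfy (3) once $\delta$ is small. For example, any binary set with overlaps in $[0.6,0.7]$ qualifies with $\delta=0.02$.

We now construct a path, numbering the samples in the order it visits them. Set $t_0=0$. Given $\bar M_k$, let $\sigma_{k+1}$ be the unvisited sample with the largest overlap with $\bar M_k$, and call that overlap $\beta_k$. We assume the maximum is unique. Define

$$\bar M(t)=\sigma_{k+1}+e^{-(t-t_k)}(\bar M_k-\sigma_{k+1}),\qquad t_k\le t\le t_{k+1}. \tag{4}$$

The segment ends when the overlap with $\sigma_{k+1}$ reaches $T$:

$$t_{k+1}=t_k+\log\frac{Q_{k+1,k+1}-\beta_k}{Q_{k+1,k+1}-T},\qquad \bar M_{k+1}=\bar M(t_{k+1}). \tag{5}$$

If $Q_{k+1,k+1}\le T$, we set $t_{k+1}=\infty$ and the construction stops. The path depends only on the samples, $T$ and $\bar M_0$.

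### Memories are canalized and split off one at a time

**Theorem.** *Assume A1–A3 and put $k_{\max}=\min(K,P)$. Let $n\to\infty$ with $1\le m\le n$, $\epsilon\to0$ and $n\epsilon/\log n\to\infty$, everything else being fixed. For Lebesgue-almost every $(\xi^\mu)$, there are distinct memories $\mu_1,\mu_2,\dots$ and a constant $\bar\tau$ such that, for large $n$, every trajectory behaves as follows.*

*Let $0\le k<k_{\max}$ with $t_k<\infty$, and let $t_k+\bar\tau\epsilon\le t\le t_{k+1}-\bar\tau\epsilon$. If $t_{k+1}=\infty$, restrict $t$ to any fixed bounded interval.*

1. ***Canalization.** Every memory other than $\mu_1,\dots,\mu_k$ satisfies $M^\mu(t)=\bar M(t)+O(\epsilon)$.*
2. ***Commitment.** For $i\le k$, memory $\mu_i$ has overlap $T+O(\epsilon)$ with $\sigma_i$ and label $y_i+O(\epsilon)$. Its mean absolute pixel difference from $\sigma_i$ is at most $1-T+O(\epsilon)$.*
3. ***Stepwise learning.** $C_i\le De^{-\delta n}$ for $i\le k$, and $C_i=D+o(1)$ for $i>k$.*
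4. ***One-dimensional splits.** For $k\ge1$, during the window $|t-t_k|\le\bar\tau\epsilon$, differences between memories other than $\mu_1,\dots,\mu_{k-1}$ change only along $\sigma_{k+1}-\sigma_k$, up to $o(\epsilon)$.*

*Finally, if $t_{k_{\max}}<\infty$, then $C_i\le De^{-\delta n}$ for all $i\le k_{\max}$ at time $t_{k_{\max}}+\bar\tau\epsilon$.*

In particular, when $K\ge P$ and all $Q_{ii}>T$, the theorem describes training until the entire cost has vanished. The perturbations $\xi^\mu$ decide which memory receives which fate, through the explicit rule (14) below. They do not affect the limiting route, order or times.

The mechanism is as follows. The uncommitted memories, which we call the *pool*, head for the nearest unlearned sample. When they reach overlap $T$, the attraction of that sample collapses and the next sample competes for them. The competition amplifies their differences. A single memory suffices to keep the attraction low, so all the others leave. Feedback of occupancy on attraction is also the organizing idea of [7]; here it is derived from the cost (1).

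### Samples are learned along a nearest-neighbour tour

The *nearest-neighbour tour* starts at $\sigma_1$ and repeatedly moves to the unvisited sample that overlaps most with the current one. Call it *unambiguous* if, at every step, the best overlap exceeds all the remaining ones by more than $2\delta$.

**Corollary 1.** *An unambiguous tour is the order of learning, for every $T\in[1-\delta,1]$, for as long as learning continues. Whether or not the tour is unambiguous, suppose a set $S$ of samples satisfies $Q_{ij}>Q_{ij'}+2\delta$ for distinct $i,j\in S$ and all $j'\notin S$. Once the path enters $S$, it visits no sample outside $S$ until $S$ is exhausted.*

Both statements follow from $|\langle\bar M_k|\sigma_j\rangle-Q_{kj}|\le1-T$ for $k\ge1$, which is a case of (10). Thus similar samples are learned together, and nested clusters are traversed depth first.

### Raising the temperature removes samples in reverse order

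**Corollary 2.** *Let $K\ge P$, and number the samples along an unambiguous tour. For $T\in[1-\delta,1]$, sample $k$ is learned at a finite time in the limit of the theorem if and only if*

$$T<T_k:=\min_{j\le k}Q_{jj}. \tag{6}$$

Indeed, the order does not depend on $T$, and $t_k$ is finite exactly when (6) holds. Since $T_1\ge T_2\ge\cdots$, heating removes samples from the end of the learning order, possibly several at once. A sample can be lost even though $Q_{kk}>T$, because the pool is held up at an earlier sample that it cannot learn.

## Discussion

Within assumptions A1–A3, the theorem proves counterparts of four numerical observations of [4]: canalization, successive one-dimensional splits, a reproducible order that groups similar samples, and the reversal of that order under heating. It also supplies the order and the times, which that work did not predict.

The limit differs from the simulations at $n=30$ in two ways. First, each split detaches one memory, so the tree is a trunk with single side branches. Second, the pool does not wait at a saddle. It divides as soon as it meets the surface $\langle M|\sigma_k\rangle=T$, along which the committed memory then moves, as in the sliding motions of discontinuous systems [14]. Reproducible branching therefore does not require long stays near equilibria.

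The result is asymptotic, and we give no value of $n$ at which it becomes accurate. It requires nearly binary samples and $T$ near one, so it does not cover the MNIST runs of [4] at $T=0.85$. It does not describe the feature regime, or the refinement of prototypes after the last sample is learned.

## Appendix

### Equations of motion and elementary bounds

Write $H_{id}=y_{id}h_{id}$ and $\phi(H)=(1-\tanh H)^{2m}(1+\tanh H)$. We drop the index $\mu$ when it is clear. Up to positive factors, the negative gradients for a memory and its labels are

$$V=\sum_iw_i\sigma_i,\quad w_i=(u_i)_+^{n-1}\sum_dl_dy_{id}\phi(H_{id}),\qquad G_d=\sum_iy_{id}\phi(H_{id})(u_i)_+^n. \tag{7}$$

Passing to the limit in (2), trajectories are Lipschitz and satisfy, almost everywhere,

$$\dot M=v-\kappa M,\qquad 0\le\kappa\le1,\quad \|v\|_\infty\le1,\quad |\dot l_d|\le1. \tag{8}$$

Here $v=V/\|V\|_\infty$ wherever $V\neq0$. Wherever $G\ne0$, and for either sign $y=\pm1$, the inequality $yl_d<1$ implies $y\dot l_d\ge yG_d/\|G\|_\infty$.

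Below, $c$ denotes positive constants independent of $n$, and $\asymp$ denotes equality up to such factors. *Negligible* means smaller than every power of $1/n$. In particular $e^{-cn\epsilon}$ is negligible, and $1/n=o(\epsilon)$. We use four facts.

**(i)** Differentiation gives

$$\phi(0)=1,\qquad m/2\le-(\log\phi)'(H)\le4m\quad\text{for }H\ge-1/10. \tag{9}$$

**(ii)** For $a,b\in[-1,1]$ we have $|a-b|\le1-ab$. Hence every $M\in[-1,1]^N$ satisfies

$$|\langle M|\sigma_j\rangle-Q_{ij}|\le N^{-1}\|M-\sigma_i\|_1\le1-\langle M|\sigma_i\rangle. \tag{10}$$

Together with A3, this gives $0<\beta_k\le1-9\delta$. By (5), $t_{k+1}-t_k\ge\log9>2$.

**(iii)** Call a time *regular* for a memory if its negative weights $w_i$ are negligible compared with its largest positive weight. By A1, at such a time $v=\sum_ip_i\sigma_i$ up to a negligible error, where $p_i=(w_i)_+/\sum_j(w_j)_+$.

The background pixel starts at $-1$, cannot go below it, and obeys $\dot M_{\rm bg}\le v_{\rm bg}+\kappa$. Therefore

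$$\int_0^t(1-\kappa)\le\int_0^t(1+v_{\rm bg})\le2\times(\text{total irregular time})+\text{negligible}. \tag{11}$$

**(iv)** A memory *touches* sample $i$ if $u_i>T-\epsilon$. Otherwise its contribution to $h_{id}$ and $\dot h_{id}$ is negligible. A configuration is *consistent* if every memory that touches a sample $i$ has $l_dy_{id}\ge1/2$ for all $d$.

Define $H_i=\min_dH_{id}$ and the *demand* $\Phi_i=\phi(H_i)$. In a consistent configuration, (9) gives $\Phi_i=\max_d\phi(H_{id})\le2$, and

$$|w_i|\le D\Phi_i(u_i)_+^{n-1},\qquad w_i\ge\tfrac12\Phi_i(u_i)_+^{n-1}\ \text{ if all }l_dy_{id}\ge\tfrac12. \tag{12}$$

An untouched sample has $\phi(H_{id})=1$ up to a negligible error, and $C_i=D+o(1)$. If $\Phi_i<1$, then $C_i\le D\Phi_i$.

### A maximum principle for the demands

**Lemma 1.** *Suppose the configuration is consistent on an interval starting at $t'$. Let $\mathcal R$ be a set of samples with $Q_{ii}>T$ and $\Phi_i(t')\le e^{-\delta n}$.*

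*(a) Throughout the interval, $\Phi_i\le e^{-\delta n}$ for $i\in\mathcal R$.*

*(b) Let $b_j(t)\in[c,1]$ have Lipschitz constants $O(1)$, with $\Phi_j\le2b_j^n$ for $j\notin\mathcal R$. Suppose every memory touching some $i\in\mathcal R$ satisfies $b_ju_j\le b_i(T-2\epsilon)$ for all $j\ne i$. Then $\Phi_i\le b_i^n$ for $i\in\mathcal R$ at all times after $t'+O(1/n)$.*

*Proof.* For $b_j$ as in (b), put $\Psi=\max_{i\in\mathcal R}\log(\Phi_i/b_i^n)$. Consider a time at which $\Psi\ge0$, the maximum is attained at $i$, and $\Phi_i\le e^{-\delta n/2}$.

Then $\Phi_j\le2e^\Psi b_j^n$ for all $j$. By (12), any memory touching $i$ has

$$|w_j|/w_i=O\big([(T-2\epsilon)/(T-\epsilon)]^{n-1}\big)\qquad(j\ne i).$$

Thus $v=\sigma_i$ up to a negligible error.

Since $b_i^n\le\Phi_i\le e^{-\delta n/2}$, (9) gives $mH_i\asymp n$, so $c\le H_i\le O(n)$. The upper bound forces $u_i\le T+o(1)$. Every touching memory therefore has $\dot u_i\ge Q_{ii}-T-o(1)\ge c$.

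Labels move at speed at most one, so differentiating (1) gives $\dot H_i\ge cnH_i$. By (9), $\frac{d}{dt}\log\Phi_i\le-cnmH_i\le-cn^2$. Hence $\dot\Psi\le-cn^2$ at almost every such time.

For (a), take $b_j=e^{-\delta}$ on $\mathcal R$ and $b_j=1$ elsewhere. These satisfy the hypotheses, because a memory touching $i$ has $u_j\le1-9\delta+\epsilon$ by (10). So $\Psi$ cannot rise above zero. For (b), part (a) makes the estimate valid whenever $\Psi\ge0$, and $\Psi(t')\le O(n)$. ∎

For $\mathcal R=\{1,\dots,k\}$ with $k<P$, define the *standard ceilings* by $b_j=1$ for $j>k$ and $b_i=\max_{j>k}(Q_{ij}+2\delta)$ for $i\le k$. If $u_i\ge T-o(1)$ for some $i\le k$, then

$$b_{i'}u_{i'}\le\max_{j>k}u_j-\delta+o(1)\qquad(i'\le k,\ i'\neq i). \tag{13}$$

To see this, choose $j$ attaining $b_{i'}$. By (10) and (3), up to $o(1)$,

$$b_{i'}u_{i'}\le(Q_{i'j}+2\delta)(Q_{ii'}+\delta)\le Q_{ii'}Q_{i'j}+3\delta\le Q_{ij}-2\delta\le u_j-\delta.$$

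Also $\max_{j>k}u_j\le b_i-\delta+o(1)\le b_i(T-2\epsilon)$, since $b_i\le1-8\delta$. The standard ceilings therefore satisfy the hypotheses of Lemma 1(b).

### Predicted offsets and absence of ties

We define offsets $\zeta_k^\mu$ for the pool arriving at $\bar M_k$, starting from $\zeta_1^\mu=e^{-t_1}\xi^\mu$. At step $k<k_{\max}$, abbreviate

$$A=\sigma_k,\quad B=\sigma_{k+1},\quad \beta=\beta_k,\quad \rho=Q_{kk}-T,\quad \Delta=Q_{kk}-Q_{k,k+1}.$$

Then $0<\rho<\Delta$. Give each pool memory an arrival time and a score:

$$\tau_\mu=-\langle\zeta_k^\mu|A\rangle/\rho,\qquad r_\mu=\langle\zeta_k^\mu|A\rangle/T-\langle\zeta_k^\mu|B\rangle/\beta.$$

Number the pool $1,\dots,J$ by decreasing score, and put $s_\nu=\min_{\mu<\nu}\tau_\mu$, with $s_1=\infty$. The first-ranked memory is $\mu_k$. For the others, set

$$\zeta_+^\nu=\zeta_k^\nu+\Big[\frac\rho\Delta(s_\nu-s_{\nu+1})-s_\nu\Big](B-A),\qquad \zeta_{k+1}^\nu=e^{-(t_{k+1}-t_k)}\zeta_+^\nu. \tag{14}$$

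The scores are distinct for almost every $\xi$. Indeed, by induction, $\zeta_k^\mu-e^{-t_k}\xi^\mu$ is a combination of $\sigma_1,\dots,\sigma_k$. Its coefficients, and the membership of the pool, depend only on the overlaps $\langle\xi^\nu|\sigma_j\rangle$ with $j\le k$. Hence $r_\mu$ equals $-e^{-t_k}\langle\xi^\mu|\sigma_{k+1}\rangle/\beta$ plus a function of those overlaps. By A1, the overlaps are independent linear coordinates, so Fubini's theorem shows that ties form a null set.

Fix $\xi$ outside this set, and take $\bar\tau$ large compared with the finitely many quantities just defined. We prove by induction that the following holds at time $t_k-\bar\tau\epsilon$.

**($I_k$)** Each committed memory $\mu_i$, $i<k$, has $u_i=T+O(\epsilon)$, $L=y_i+O(\epsilon)$ and total irregular time $O(\epsilon)$, and $\Phi_i\le e^{-\delta n}$. Each pool memory has $M^\mu=\bar M+\epsilon\zeta_k^\mu+o(\epsilon)$, $L^\mu=y_k$ and total irregular time $o(\epsilon)$.

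### Dynamics at a split

Assume ($I_k$), and write $t=t_k+\epsilon\tau$ with $|\tau|\le\bar\tau$. All memories and labels move by $O(\epsilon)$ in this window. By (10), the configuration stays consistent and the samples $j>k$ stay untouched. Lemma 1(a) preserves the bounds on $\Phi_i$ for $i<k$.

**Reduction to two samples.** While $\Phi_k>e^{-\delta n}$, a pool memory has $w_k\ge\frac12e^{-\delta n}(T-o(1))^{n-1}$. Its other weights are $O((1-9\delta+o(1))^{n-1})$ in absolute value, so $v=A$ up to a negligible error.

This cannot last until $\tau=\bar\tau-1$. The pool would then have $u_k\ge T+\epsilon$, and (9) would give $\Phi_k<e^{-\delta n}$. So the bound $\Phi_k\le e^{-\delta n}$ is reached earlier, and it persists by Lemma 1(a). For $k=k_{\max}$, this proves the last assertion of the theorem.

Now let $k<k_{\max}$. The standard ceilings hold after a further time $O(1/n)$. Since $y_k\cdot y_{k+1}\ge D-4$, pool memories have $w_{k+1}\asymp u_{k+1}^{n-1}$. Compared with this weight, samples $i<k$ are negligible by (13), and samples $j>k+1$ are negligible by the choice of $B$.

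Put $z_\mu=w^\mu_{k+1}/(w^\mu_k+w^\mu_{k+1})$. Except during a time $O(1/n)$, we have shown that $v^\mu=(1-z_\mu)A+z_\mu B$ up to a negligible error. With $Z_\mu=\int_{-\bar\tau}^\tau z_\mu$, equations (8) and (11) give

$$M^\mu=\bar M_k+\epsilon\big[\zeta_k^\mu+\tau(A-\bar M_k)+Z_\mu(B-A)\big]+o(\epsilon). \tag{15}$$

This proves item 4 of the theorem. It remains to find $Z_\mu$.

**The ranking persists.** Define $X_\mu=(u_k^\mu-T)/\epsilon$ and $R_\mu=\epsilon^{-1}\log[\beta u_k^\mu/(Tu_{k+1}^\mu)]$. By (15),

$$X_\mu=\rho(\tau-\tau_\mu)-\Delta Z_\mu+o(1),\qquad R_\mu-R_\nu=r_\mu-r_\nu+\Gamma(Z_\nu-Z_\mu)+o(1), \tag{16}$$

where $\Gamma=\Delta/T+(Q_{k+1,k+1}-Q_{k,k+1})/\beta>0$. With primes denoting $d/d\tau$, we also have $X_\mu'=\rho-\Delta z_\mu$ up to an error vanishing in $L^1$. By (12),

$$\frac{z_\mu}{1-z_\mu}\asymp\frac{(\beta/T)^{n-1}}{\Phi_k}\,e^{-(n-1)\epsilon R_\mu}. \tag{17}$$

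Let $\mu<\nu$. As long as $R_\mu-R_\nu\ge(r_\mu-r_\nu)/2$, (17) gives $z_\mu\le z_\nu+o(1)$. By (16), the gap then cannot shrink by more than $o(1)$. Both inequalities therefore hold throughout the window.

**A balance identity.** Put $\bar R_\nu=(R_{\nu-1}+R_\nu)/2$ for $2\le\nu\le J$, with $\bar R_1=R_1+1$ and $\bar R_{J+1}=R_J-1$. Define $H_\nu^*>0$ and $E_\nu$ by

$$\phi(H_\nu^*)=(\beta/T)^{n-1}e^{-(n-1)\epsilon\bar R_\nu},\qquad E_\nu=\frac{T}{n\epsilon}\log\frac{H_k}{H_\nu^*}.$$

By (17), uniformly in $\tau$,

$$E_\nu>0\ \Rightarrow\ z_\mu\to1\ \ (\mu\ge\nu),\qquad E_\nu\le0\ \Rightarrow\ z_\mu\to0\ \ (\mu<\nu). \tag{18}$$

By (9), $mH_\nu^*\asymp n$. Thus $\log H_\nu^*=O(\log n)$ and $(\log H_\nu^*)'=O(\epsilon)$.

Let $F_\mu=(u_k^\mu/T)^n$ and $\pi_\mu=F_\mu/\sum_\nu F_\nu$, with sums over the pool. These terms are $e^{O(n\epsilon)}$, whereas committed memories contribute only $O(e^{-cn})$ to $H_k$. Hence $H_k=(1+o(1))\sum_\mu F_\mu$. Taking logarithms, and differentiating (1), gives

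$$E_\nu=\max_\mu X_\mu+o(1),\qquad E_\nu'=\rho-\Delta\sum_\mu\pi_\mu z_\mu+\text{an error vanishing in }L^1. \tag{19}$$

Pass to a subsequence along which $Z_\mu\to Z_\mu^\infty$ and $X_\mu\to x_\mu$ uniformly. For $\mu<\nu$, the difference $x_\mu-x_\nu$ is nondecreasing.

Where $\max_\mu x_\mu>0$, (18) with $\nu=1$ makes every $x_\mu$ decrease. Where $\max_\mu x_\mu<0$, (18) with $\nu=J+1$ makes every $x_\mu$ increase at speed $\rho$. Therefore

$$\max_\mu x_\mu=\min\{0,\rho(\tau-s_{J+1})\}.$$

In particular, $(E_\nu)_+\to0$ uniformly. Integrating its derivative over any interval $I$ gives

$$\int_{I\cap\{E_\nu>0\}}\Big(\rho-\Delta\sum_\mu\pi_\mu z_\mu\Big)d\tau\to0. \tag{20}$$

If $I\subset[s_{J+1},\bar\tau]$, then $E_\nu\to0$ on $I$, so the same holds with $\{E_\nu\le0\}$ in place of $\{E_\nu>0\}$.

**Before $s_\nu$, no memory ranked above $\nu$ turns toward $B$.** Take a compact interval on which $x_\mu<0$ for all $\mu<\nu$. On $\{E_\nu>0\}$ we have $\max X_\mu\ge-o(1)$, so $\pi_\mu\to0$ for $\mu<\nu$. By (18), the integrand of (20) tends to $\rho-\Delta<0$ on this set, whose measure must therefore vanish. Using (18) again, $Z_\mu^\infty$ is constant on the interval for $\mu<\nu$. Hence $Z_\mu^\infty=0$ until $s_\nu$ for all $\mu<\nu$.

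**After $s_\nu$, memory $\nu$ heads for $B$.** Let $2\le\nu\le J$, and choose $\lambda<\nu$ with $\tau_\lambda=s_\nu$. Then $x_\lambda(s_\nu)=0$. For $\mu\ge\nu$, the function $x_\lambda-x_\mu$ is nonnegative and nondecreasing on $[s_\nu,\bar\tau]$.

Where this function is positive, $\pi_\mu\le F_\mu/F_\lambda\to0$. On the initial interval where it vanishes, $\int(z_\mu-z_\lambda)\to0$, and the integrand is at least $-o(1)$. Together these give

$$\int_{s_\nu}^{\bar\tau}\pi_\mu|z_\mu-z_\lambda|\,d\tau\to0.$$

On $\{E_\nu\le0\}$, all memories ranked above $\nu$, including $\lambda$, have $z\to0$. So the integral of $\sum_\mu\pi_\mu z_\mu$ over $\{E_\nu\le0\}\cap[s_\nu,\bar\tau]$ tends to zero. The second form of (20), with $\rho>0$, shows that this set has vanishing measure. By (18), $(Z_\nu^\infty)'=1$ after $s_\nu$.

**Between $s_{\nu+1}$ and $s_\nu$, memory $\nu$ stays at threshold.** This interval is nonempty only if $s_{\nu+1}=\tau_\nu$, and then $x_\nu=0$ at its start. Inside it, higher-ranked memories have $x_\mu<0$ and lower-ranked ones have $x_\mu\le x_\nu$. Since the maximum is zero, $x_\nu=0$, and $(Z_\nu^\infty)'=\rho/\Delta$.

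These three statements determine $Z^\infty$, so the whole sequence converges. For $\nu\ge2$ and $\tau\ge s_\nu$,

$$Z_\nu^\infty=\tau-s_\nu+\frac\rho\Delta(s_\nu-s_{\nu+1}).$$

By (15), these memories leave the window at $\bar M+\epsilon\zeta_+^\nu+o(\epsilon)$, as predicted in (14). The first-ranked memory has $Z_1^\infty=(\rho/\Delta)(\tau-\tau_1)_+$. In particular, its position at $t_k$ is $\bar M_k+O(\epsilon)$, with a constant independent of $\bar\tau$.

### Dynamics between splits

Start at $t_k+\bar\tau\epsilon$, with $1\le k<k_{\max}$. Put $\omega=1-e^{-(t-t_k)}$, so that $\omega\ge\bar\tau\epsilon/2$. The predicted position of a pool memory is $\hat M^\nu=\bar M+\epsilon(1-\omega)\zeta_+^\nu$. For a committed memory $\mu_i$, put $\ell=\min_dl_dy_{id}$.

Stop at the first time when one of the following occurs:

- a pool memory has $\|M^\nu-\hat M^\nu\|_\infty=\epsilon$;
- a pool memory has $L^\nu\cdot y_{k+1}$ equal to half its starting value;
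- a committed memory $\mu_i$ has $u_i=T-\delta$ or $\ell=0.95$.

We show that none occurs before $t_{k+1}-\bar\tau\epsilon$.

Along this segment, $\bar M$ has overlap at most $1-9\delta$ with every sample other than $A$ and $B$. Its overlaps with $A$ and $B$ are below $T$ by at least $c\bar\tau\epsilon$. For large $\bar\tau$, the pool therefore touches nothing. By (10), a committed memory can touch only its own sample.

The configuration is thus consistent, and Lemma 1 preserves both $\Phi_i\le e^{-\delta n}$ and the standard ceilings for $i\le k$. Each such sample must then be touched, so $\mu_i$ has $u_i>T-\epsilon$.

**Committed memories keep their identity.** For memory $\mu_i$, set

$$W=\Phi_iu_i^n,\qquad S=\sum_{j>k}u_j^n,\qquad f=\frac{S}{W+S}.$$

By (13), the contributions of the other learned samples to (7) are negligible compared with those of the unlearned ones.

For $j>k$, we have $L\cdot y_j\ge(D-2)\ell-2\ge0.56D$. So all times are regular. Moreover $w_i\le DW/u_i$ and $\sum_{j>k}w_j\ge(0.56D-o(1))S/u_i$, which gives $1-p_i\ge0.56f-o(1)$. Using $Q_{ii}-T\le\delta$ and $Q_{ii}-Q_{ij}\ge9\delta$, we obtain

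$$\dot u_i\le\delta(1-5f)+(1-\kappa)+o(1). \tag{21}$$

If $u_i\ge T+\epsilon$, then (9) makes $\Phi_i$ superexponentially small, so $f=1-o(1)$. Equations (21) and (11) therefore give $u_i=T+O(\epsilon)$ throughout.

For an index $d$ attaining $\ell$, the difference $H_{id}-H_i$ is negligible. Hence $y_{id}G_d\ge W-S-o(W+S)$, while $\|G\|_\infty\le(1+o(1))(W+S)$. Combining this with $\dot\ell\ge-1$ gives

$$\dot\ell\ge1-4f-o(1)\qquad\text{whenever }\ell<1. \tag{22}$$

By (21) and (22), at such times

$$\frac{d}{dt}\Big(\ell-\frac{4u_i}{5\delta}\Big)\ge\frac15-o(1)-\frac4{5\delta}(1-\kappa).$$

Integrate from the last time when $\ell=1$, or from the start of the segment if there is none. With (11) and $u_i=T+O(\epsilon)$, this gives $\ell=1-O(\epsilon)$.

**The last learned sample releases the pool.** Consider memory $\mu_k$ and a sample $j>k$. Applying (10) to $v$ gives $\langle v|\sigma_j+\sigma_k\rangle\le1+Q_{kj}$. Thus $Y=u_j+u_k$ obeys

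$$\dot Y\le1+Q_{kj}-Y+2(1-\kappa).$$

This memory has total irregular time $o(\epsilon)$. At time $t_k$ it has $Y\le T+\beta+O(\epsilon)$ and, by (10), $1+Q_{kj}-Y\le2\delta+O(\epsilon)$. Integrating and using $u_k>T-\epsilon$ gives

$$u_j\le\beta+2\delta\omega+c_1\epsilon,$$

with $c_1$ independent of $\bar\tau$.

Apply Lemma 1(b) with $\mathcal R=\{k\}$, replacing $b_k$ by $(\beta+5\delta\omega)/T$ and keeping the other standard ceilings. For large $\bar\tau$, its hypothesis follows from the last inequality when $j>k$, and from (13) when $j<k$. After a time $O(1/n)$, therefore,

$$\Phi_kT^n\le(\beta+5\delta\omega)^n. \tag{23}$$

**The pool follows the path.** A pool memory has $u_k<T$ and $u_{k+1}\ge\beta+8\delta\omega-c_2\epsilon$, with $c_2$ independent of $\bar\tau$. By (23), the contribution of $A$ to its gradients is negligible compared with that of $B$.

For $j\ne k,k+1$, consider the linear inequality

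$$b_j\langle M|\sigma_j\rangle\le\langle M|B\rangle-c.$$

It holds at $M=\bar M_k$, by (13) or by the choice of $B$, and at $M=B$, by (3). It therefore holds on the segment joining them, so these samples are negligible too.

Except during the initial time $O(1/n)$, pool memories thus have $v=B$ and $G/\|G\|_\infty=y_{k+1}$, up to negligible errors. Equations (8) and (11) give $M^\nu=\hat M^\nu+o(\epsilon)$. Each $l_dy_{k+1,d}$ increases at speed $1-o(1)$ until it reaches $1$, and then stays there. No stopping condition is met.

If $t_{k+1}<\infty$, the segment lasts at least $\log9-o(1)>2$, so the pool labels equal $y_{k+1}$ at its end. This proves ($I_{k+1}$).

The first segment, which starts at time zero, needs only the argument for the pool. There are no committed memories, all samples are untouched, and A3 supplies the positive weight of $\sigma_1$. Taking $\zeta_+^\nu=\xi^\nu$ gives ($I_1$) and starts the induction.

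Items 1–3 of the theorem now follow from the estimates on each segment, together with (ii) and (iv). ∎
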